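\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}

\title{Existence and Explosion of Bell's Jump Process\\ for Lattice Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\cem}{\vartriangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\HS}{\mathrm{HS}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{ass}{Assumption}
\newcommand{\Proof}[1][]{\medskip\noindent{\itshape Proof#1: }}
\newcommand{\EndProof}{~$\hfill\square$\medskip}

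\begin{document}
\maketitle

\begin{abstract}
Georgii and Tumulka proved that Bell's jump process exists for all times when the total quantum current is locally integrable in time, and they left open whether the set of such initial states is dense. We remove this hypothesis. A Markov process with Bell's rates and the $|\Psi_t|^2$ distribution, continued through possible explosions, exists if and only if the rate of leaving each single configuration is locally integrable away from its nodes. This is automatic for bounded Hamiltonians. We give a necessary and sufficient condition for non-explosion and verify it, for \emph{every} initial state, for a large class of lattice field Hamiltonians. On the other hand, we construct a compact Hamiltonian for which every initial state leads to explosion. Finally, the Hilbert--Schmidt operators are the only Hamiltonians that exclude explosion for all configuration observables.

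\medskip\noindent
Key words. Bell's process, Markov jump processes, explosion, equivariant distributions, electrical networks, lattice quantum field theory.

\noindent
MSC (2020). 60J27, 60J76, 81T25.
\end{abstract}

\section{Introduction}

This paper determines when the jump process that Bell \cite{Bell} attached to a lattice quantum field theory exists, and when its jumps can accumulate.

\bigskip\noindent\emph{Bell's model. }
Let $E$ be a countable set of configurations, for instance the set of all ways of placing finitely many particles on a lattice $\Lambda$. The quantum probability of $x\in E$ is $\pi_t(x)=\ip{\Psi_t}{P(x)\Psi_t}$, where $P$ is the configuration observable and $\Psi_t=\e^{-\I Ht/2}\Psi_0$. (As in \cite{GT}, we use units with $\hbar=2$.) The current from $x$ to $y$ and Bell's rate for a jump from $x$ to $y$ are
\begin{equation}\label{rates}
J_t(y,x)=\Im\ip{\Psi_t}{P(y)HP(x)\Psi_t},\qquad
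\sigma_t(y|x)=\frac{J_t(y,x)^+}{\pi_t(x)}\,.
\end{equation}
One wants a Markov process with these rates that has distribution $\pi_t$ at each time $t$.

\bigskip\noindent\emph{Probabilistic questions. }
After first steps by Bacciagaluppi and Dickson \cite{BD}, Georgii and Tumulka \cite{GT} showed that there is a unique such pure jump process if the rates are well defined (condition (A1) below) and
\begin{equation}\tag{A2}
\int_a^b\sum_{x,y\in E}\bigl|\ip{\Psi_t}{P(y)HP(x)\Psi_t}\bigr|\,dt<\infty\quad\text{for all }a<b .
\end{equation}
This condition makes the expected number of jumps finite. They verified it for all $\Psi_0$ when $H$ is Hilbert--Schmidt, and when $H$ is bounded and $E$ is finite. Lattice Hamiltonians are rarely Hilbert--Schmidt, as they point out in \cite{TG}. For other $H$ they left open whether the set $\mathscr D$ of states satisfying their assumptions is dense. We know of no later improvement of their theorem.

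The natural hope is that (A2) can simply be dropped, at least for bounded $H$. We show that this is true for the existence of a Markov process with the right rates and distributions (Theorem~\ref{thm:exist}). For non-explosion it is false: there is a compact $H$ for which all states explode, so that $\mathscr D$ is empty (Theorem~\ref{thm:expl}). Theorem~\ref{thm:crit} gives the exact condition that replaces (A2). Theorem~\ref{thm:lattice} shows that it holds for all states of many lattice field theories.

Several of our tools have a history. The process up to its first explosion is Feller's minimal process, see \cite{FMS}; the argument that it avoids the zeros of $\pi_t$ is from \cite{GT}. Theorem~\ref{thm:exist} is a superposition principle in the sense of Ambrosio, Figalli and Trevisan \cite{Trev}, but without their global integrability condition. Its counterpart for constant rates, the search for a chain with a given explosive $Q$-matrix and a given invariant distribution, is a classical topic; see \cite{Pollett}. Our concern is with rates that are time-dependent and singular. Theorem~\ref{thm:crit}(a) is a criterion of Lyapunov type. Related exact criteria were given by Zhang \cite{Zhang} for rates that are bounded in time and by Stannat \cite{Stannat} for stationary diffusions. Parts (b) and (c) of that theorem are time-dependent relatives of the comparison between a stationary chain and its symmetrization due to Gaudilli\`ere and Landim \cite{GL}. The device of collapsing a set of states to a point, which we use in the construction, can also be found there.

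\bigskip\noindent\emph{Physical perspective. }
The rates \eqref{rates} are the smallest ones that produce the quantum current, and they are the basis of Bell-type quantum field theories \cite{DGTZ}. Global existence for the related continuum theories, stochastic mechanics \cite{Carlen} and Bohmian mechanics \cite{TT}, is proved for sufficiently regular wave functions. On the lattice, Theorem~\ref{thm:lattice} needs neither finite energy nor a finite mean particle number. Theorem~\ref{thm:expl} shows that some hypothesis relating $H$ to the configurations is unavoidable, and that boundedness of $H$ is no substitute for it.

\section{The Results}

We are given a self-adjoint operator $H$ with domain $D(H)$ on a complex Hilbert space $\Hil$, a unit vector $\Psi_0$, a countable set $E$, and a positive-operator-valued measure (POVM) $P$. Thus the $P(x)$ are positive operators whose sum converges strongly to $I$. If they are projections, $P$ is called a PVM. The following assumption only serves to define the rates, and it is in force throughout.

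\begin{ass}\label{ass}
One of the following conditions holds.
\begin{enumerate}
\item[\rm(A1)] $\Psi_t\in D(H)$ and $P(x)\Psi_t\in D(H)$ for all $t\in\R$ and $x\in E$.
\item[\rm(A1$'$)] $P$ is a PVM, each $P(x)$ maps $D(H)$ into itself, and each commutator $[H,P(x)]$ is bounded.
\end{enumerate}
\end{ass}

Condition (A1) is that of \cite{GT}. Condition (A1$'$) puts no restriction on $\Psi_0$. Under (A1$'$), the operator $P(y)HP(x)=P(y)[H,P(x)]$, $y\ne x$, has a bounded extension $H_{yx}$. We use this extension in \eqref{rates} and put $J_t(x,x)=0$.

A pair $(t,x)$ with $\pi_t(x)=0$ is a \emph{node}. Let $G\subseteq\R\times E$ be the open set of non-nodes, and $G_x=\{t:(t,x)\in G\}$. The total rate of leaving $x$ is $\gamma_x(t)=\sum_y\sigma_t(y|x)$ on $G_x$; at nodes we put $\gamma_x(t)=\infty$. Let $\cem$ be an extra point. A \emph{Bell process} is a Markov process $(X_t)_{t\in\R}$ in $E\cup\{\cem\}$ with the following properties.
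\begin{enumerate}
\item[(i)] For every $t$, $X_t$ has distribution $\pi_t$.
\item[(ii)] Almost surely, $(t,X_t)$ is never a node, and for every $x$ the function $t\mapsto1_{\{X_t=x\}}$ is right-continuous with left limits on $G_x$.
\item[(iii)] For $s\in\R$, put $T_0=s$, $Z_n=X_{T_n}$ and $T_{n+1}=\inf\{t>T_n:X_t\ne Z_n\}$, as long as these times are finite. Given $(T_i,Z_i)_{i\le n}$, the probability that $T_{n+1}>t$ is $\exp(-\int_{T_n}^t\gamma_{Z_n})$. Given in addition $T_{n+1}=t$, the probability that $Z_{n+1}=y$ is $\sigma_t(y|Z_n)/\gamma_{Z_n}(t)$.
\end{enumerate}
So a Bell process obeys Bell's rates from every time on. If its jumps accumulate it may pass through $\cem$, but by (i) it is in $E$ almost surely at each fixed time. We call it \emph{regular} if almost surely it stays in $E$ and has finitely many jumps in every bounded interval. The theorem of \cite{GT} says that (A1) and (A2) imply existence and uniqueness of a regular Bell process. We replace (A2) by
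\begin{equation}\tag{L}
\text{for each $x\in E$, the function $\gamma_x$ is locally integrable on $G_x$.}
\end{equation}
Under (L), the rule in (iii) and the initial distribution $\pi_s$ define a process $(Y_t)_{t\ge s}$ up to the explosion time $\zeta=\sup_nT_n$. We put $Y_t=\cem$ for $t\geq\zeta$, call $Y$ the \emph{minimal process}, and denote its law by $\PP_s$.

\begin{theorem}\label{thm:exist}
A Bell process exists if and only if {\rm(L)} holds. It is regular if and only if $\PP_a(\zeta\le b)=0$ for all $a<b$, and then it is unique in distribution.

Condition {\rm(L)} holds whenever every $P(x)$ maps $D(H)$ into itself. In particular, a Bell process exists for every bounded $H$, every POVM and every $\Psi_0$.
\end{theorem}

To decide regularity, fix $a<b$. A \emph{cutoff} is a function $f:[a,b]\times E\to[0,1]$ that is absolutely continuous in $t$ for each $x$ and satisfies
\begin{equation}\label{cutoff}
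\int_a^b\sum_x\Bigl(\pi_t(x)|\dot f_t(x)|+1_{\{f_t(x)>0\}}\sum_y|J_t(y,x)|\Bigr)dt<\infty .
\end{equation}
For a cutoff $f$ we define, with $z^-=\max(-z,0)$,
\begin{align*}
\A f_t(x)&=\pi_t(x)\dot f_t(x)+\sum_yJ_t(y,x)^+\bigl(f_t(y)-f_t(x)\bigr),\\
\Phi(f)&=\sum_x\pi_a(x)\bigl(1-f_a(x)\bigr)+\int_a^b\sum_x\bigl[\A f_t(x)\bigr]^-dt .
\end{align*}
We also regard a symmetric function $c:E\times E\to[0,\infty[$ as an electrical network, with energy $\En_c(f)=\frac12\sum_{x,y}c(x,y)(f(y)-f(x))^2$. The network is \emph{recurrent} if there are finitely supported $f^n:E\to[0,1]$ with $f^n\to1$ pointwise and $\En_c(f^n)\to0$. This is the usual notion of recurrence \cite{LP}, applied to each connected component.

\begin{theorem}\label{thm:crit}
Assume {\rm(L)} and let $a<b$.
\begin{enumerate}
\item[\rm(a)] $\PP_a(\zeta\le b)=\inf_f\Phi(f)$, where $f$ runs over all cutoffs.
\item[\rm(b)] If $\PP_a(\zeta\le b)=0$, then the network $|J_t|$ is recurrent for almost every $t\in[a,b]$.
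\item[\rm(c)] If $H$ is bounded and the network $\int_a^b|J_t|\,dt$ is recurrent, then $\PP_a(\zeta\le b)=0$.
\end{enumerate}
\end{theorem}

Hence the conclusion of the theorem of \cite{GT} holds \emph{if and only if} (L) holds and $\inf\Phi=0$ on every interval. That theorem is recovered from the choice $f\equiv1$, since (A2) implies (L) and makes this function a cutoff. For an eigenvector of a bounded $H$, parts (b) and (c) say that regularity is equivalent to recurrence of the network $|J_0|$, whereas (A2) requires its total conductance to be finite.

We turn to lattice Hamiltonians. Under (A1$'$), put $M(y,x)=\|H_{yx}\|$ for $y\ne x$ and $M(x,x)=0$. Given a ``particle number'' $N:E\to\Z_+$, let $M_{mn}$ be the block of the matrix $M$ with $N(y)=m$ and $N(x)=n$, regarded as an operator between $\ell^2$ spaces.

\begin{theorem}\label{thm:lattice}
Assume {\rm(A1$'$)}. Suppose that each $M_{nn}$ is bounded, that $M_{mn}=0$ whenever $|m-n|$ exceeds some fixed $k$, and that $\|M_{mn}\|\le w(m\wedge n)$ for $m\ne n$, where $w>0$ is nondecreasing and $\sum_n1/w(n)=\infty$. Then for every unit vector $\Psi_0\in\Hil$ there is a unique Bell process, and it is regular.
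\end{theorem}

The condition on $w$ has the form of Carleman's condition for Jacobi matrices. The diagonal blocks $P(x)HP(x)$ are unrestricted, so they may contain the unbounded energy of fields that $P$ does not record.

For example, let $\Hil$ be the Bose or Fermi Fock space over $\ell^2(\Lambda)$ and $P$ the occupation number PVM. Let $H$ be any self-adjoint extension of the operator
\[
U+\sum_{r,r'}\mathsf h(r,r')\,a_r^*a_{r'}+\Bigl(\sum_r\mathsf g(r)\,a_r^*+\sum_{r,r'}\mathsf p(r,r')\,a_r^*a_{r'}^*+\text{h.c.}\Bigr),
\]
defined on finitely supported vectors. Here $U$ is an arbitrary real function of the configuration, $\mathsf h$ is Hermitian with $(|\mathsf h(r,r')|)$ bounded on $\ell^2(\Lambda)$, and $\mathsf g,\mathsf p$ are square summable. Each $P(x)$ has rank one and range in $D(H)$, so (A1$'$) holds. The matrix $M$ is dominated entrywise by the bosonic operator with coefficients $0,|\mathsf h|,|\mathsf g|,|\mathsf p|$. The standard number operator bounds therefore give the hypotheses with $k=2$ and $w(n)=C(1+n)$.

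In this class (A2) can fail although (A1) holds. Take bosons on $\Z/3\Z$ with $H=\I\sum_r(a_{r+1}^*a_r-a_r^*a_{r+1})$, and let $\Psi_0$ be a superposition of condensates in the constant mode. Then $H\Psi_0=0$, and $\sum_{x,y}J_0(y,x)^+$ equals the mean particle number, which may be infinite.

\begin{theorem}\label{thm:expl}
\begin{enumerate}
\item[\rm(a)] There is a countable set $E$ and a self-adjoint operator $H$ on $\ell^2(E)$, belonging to the Schatten class $S_p$ for every $p>2$, such that for the coordinate PVM we have $\PP_a(\zeta\le b)>0$ for all unit vectors $\Psi_0$ and all $a<b$.
\item[\rm(b)] Let $H$ be any self-adjoint operator on a separable Hilbert space that is not Hilbert--Schmidt. Then there is a POVM such that, for every unit vector $\Psi_0\in D(H)$, conditions {\rm(A1)} and {\rm(L)} hold and $\PP_a(\zeta\le b)>0$ for all $a<b$.
\end{enumerate}
\end{theorem}

In both cases $\mathscr D$ is empty. Part (b) is the converse of \cite[Proposition 1(b)]{GT}, which states that (A1) and (A2) hold for all $P$ and $\Psi_0$ if $H$ is Hilbert--Schmidt. It is reminiscent of the fact that only scalar plus Hilbert--Schmidt operators have absolutely bounded matrices in every basis \cite{Sunder}. Our last statement shows that the remaining hypotheses are needed.

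\begin{proposition}\label{prop}
\begin{enumerate}
\item[\rm(a)] {\rm(A1)} does not imply {\rm(L)}, even for a PVM on four points.
\item[\rm(b)] A Bell process that is not regular need not be unique, even for bounded $H$.
\item[\rm(c)] Theorem~\ref{thm:lattice} fails for every nondecreasing $w>0$ with $\sum_n1/w(n)<\infty$.
\end{enumerate}
\end{proposition}

We do not address whether some Bell process is physically preferred when there are several.

\section{The construction}\label{sec:constr}

Apart from the second paragraph of Theorem~\ref{thm:exist}, the construction uses only the following properties of $\pi$ and $J$. All lemmas are proved at the end of the section.

\begin{lemma}\label{lem:current}
The current $J_t(y,x)$ is measurable in $t$ and antisymmetric in $x,y$, and it vanishes if $\pi_t(x)\pi_t(y)=0$. The function $t\mapsto\pi_t(x)$ is continuously differentiable, and
\begin{equation}\label{cont}
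\dot\pi_t(x)=\sum_yJ_t(x,y),
\end{equation}
with absolute convergence. If $P(x)$ maps $D(H)$ into itself, then $\sum_y|J_t(y,x)|$ is bounded in $t$.
\end{lemma}

By \eqref{cont}, $\sum_y|J_t(y,x)|=2\pi_t(x)\gamma_x(t)+\dot\pi_t(x)$ on $G_x$. So (L) says that this sum is locally integrable on $G_x$. Assume (L). By \eqref{cont} we also have $\gamma_x\ge-\dot\pi(x)/\pi(x)$, whence
\[
\exp\Bigl(-\int_s^t\gamma_x\Bigr)\le\frac{\pi_t(x)}{\pi_s(x)}\qquad\text{if }[s,t]\subseteq G_x .
\]
Thus $Y$ leaves $x$ strictly before $x$ becomes a node. The jump time has density $\gamma_x(t)\exp(-\int_s^t\gamma_x)$, so the destination is well defined, and by Lemma~\ref{lem:current} it is not a node. Hence $Y$ is well defined.

A \emph{window} is a finite union $K$ of sets $[\alpha,\beta[\,\times\{x\}$ with $[\alpha,\beta]\subseteq G_x$. Its section $K_t\subseteq E$ is finite and changes at finitely many times only. Let $\tau_K$ be the first time at which $Y_t\notin K_t$. Before $\tau_K$, the process $Y$ is a finite Markov chain with integrable rates. Fix windows $K^1\subseteq K^2\subseteq\cdots$ such that each compact subset of $G$ lies in one of them. On $\{\zeta>t\}$ the graph of $Y$ up to time $t$ has compact closure in $G$. Therefore, almost surely,
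\begin{equation}\label{exhaust}
\{\tau_{K^n}>t\}\uparrow\{\zeta>t\}.
\end{equation}

We approximate the Bell process by chains for which everything outside the window is a single reservoir, and then pass to the limit. Put $c_n=n/(n+1)$.

\begin{lemma}\label{lem:approx}
For each $n$ there is a Markov process $(X^n_t)_{t\in\R}$ with $X^n_t\in K^n_t\cup\{\cem\}$ such that:
\begin{enumerate}
\item[\rm(a)] $\PP(X^n_t=x)=c_n\pi_t(x)$ for $x\in K^n_t$;
\item[\rm(b)] $\EE\,|1_{\{X^n_t=x\}}-1_{\{X^n_s=x\}}|\le\int_s^t\sum_y|J_r(y,x)|\,dr$ if $[s,t]\times\{x\}\subseteq K^n$;
\item[\rm(c)] $\PP(X^n\in A)\ge c_n\,\PP_s(Y\in A,\ \tau_{K^n}>t)$ for every cylinder set $A$ with times in $[s,t]$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:limit}
Along a subsequence, the finite-dimensional distributions of $X^n$ converge to those of a Markov process $X$ satisfying {\rm(i)} and {\rm(ii)}. For every $A$ in the $\sigma$-field generated by the coordinates in $[s,t]$,
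\begin{equation}\label{dom}
\PP(X\in A)\ge\PP_s(Y\in A,\ \zeta>t).
\end{equation}
\end{lemma}

\Proof[ of Theorem \ref{thm:exist}]
Assume (L). We show that the process $X$ of Lemma~\ref{lem:limit} satisfies (iii). Fix $s<b$ and $m\geq1$. For a path, let $R$ be the list of those $(T_i,Z_i)$ with $i\le m$ and $T_i\le b$; we end the list if $\cem$ occurs in it. Let $S$ be the minimum of $b$ and the time at which the $m$-th jump or $\cem$ occurs. Let $S_k$ be the smallest element of $2^{-k}\Z$ that exceeds $S$. For paths satisfying (ii) these are measurable functions of the coordinates, and an event $\{R\in B,\,S_k=t\}$ depends only on the coordinates in $[s,t]$. Summing \eqref{dom} over $t\in2^{-k}\Z$ gives
\[
\PP\bigl(R(X)\in B\bigr)\ge\PP_s\bigl(R(Y)\in B,\ \zeta>S_k\bigr).
\]
Since $\zeta>S$ almost surely under $\PP_s$, the right side tends to $\PP_s(R(Y)\in B)$ as $k\to\infty$. A probability measure that dominates another one is equal to it. So $R(X)$ and $R(Y)$ have the same law for all $m$ and $b$, which is (iii).

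Conversely, let $X$ be a Bell process and $t\in G_x$. By (i) and (ii), with positive probability $X$ stays at $x$ throughout some fixed interval $[t,t+\delta]$. By (iii), $\gamma_x$ is integrable there. The left limit of $1_{\{X_r=x\}}$ at $t$ has expectation $\pi_t(x)>0$. So with positive probability $X$ stays at $x$ throughout some fixed interval $[t-\delta,t[\,$, and $\gamma_x$ is integrable there too. This proves (L).

By (iii), a Bell process is distributed like $Y$ from any time $a$ until its jumps first accumulate. This gives the statements on regularity and uniqueness. The second paragraph of the theorem follows from the last assertion of Lemma~\ref{lem:current}.\EndProof

\Proof[ of Lemma \ref{lem:current}]
Assume (A1). Then $J_t(y,x)=\Im\ip{P(y)\Psi_t}{HP(x)\Psi_t}$ is antisymmetric, and it vanishes at nodes because $\pi_t(y)=0$ forces $P(y)\Psi_t=0$. Replacing $H$ by bounded spectral truncations exhibits it as a pointwise limit of continuous functions of $t$. For any $\phi\in\Hil$, the Cauchy--Schwarz inequality gives
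\begin{equation}\label{CS}
\sum_y|\ip{P(y)\Psi_t}{\phi}|\le\sum_y\pi_t(y)^{1/2}\ip{\phi}{P(y)\phi}^{1/2}\le\|\phi\|,
\end{equation}
so $\sum_y|J_t(y,x)|\le\|HP(x)\Psi_t\|$. The derivative $\dot\pi_t(x)=\Im\ip{\Psi_t}{P(x)H\Psi_t}$ is continuous, since $H\Psi_t=\e^{-\I Ht/2}H\Psi_0$. It equals $-\Im\ip{\Psi_t}{HP(x)\Psi_t}=-\sum_yJ_t(y,x)$, which is \eqref{cont}. If $P(x)$ preserves $D(H)$, the closed graph theorem gives $\|HP(x)\Psi_t\|\le C_x(1+\|H\Psi_0\|)$.

Under (A1$'$), \eqref{CS} gives $\sum_y|J_t(y,x)|\le\|[H,P(x)]\|$. Both $J_t(y,x)$ and
\[
\sum_yJ_t(y,x)=\Im\ip{\Psi_t}{(I-P(x))[H,P(x)]\Psi_t}
\]
are jointly continuous in $t$ and $\Psi_0$. Antisymmetry and the integrated form of \eqref{cont} hold for $\Psi_0\in D(H)$ by the first part, and hence for all $\Psi_0$. Vanishing at nodes follows as before.\EndProof

\Proof[ of Lemma \ref{lem:approx}]
Write $K=K^n$. Put $m_t(x)=\pi_t(x)$ for $x\in K_t$ and $m_t(\cem)=\frac1n+\pi_t(E\setminus K_t)$. The total mass of $m_t$ is $1/c_n$. The chain sits at $\cem$ before the window begins. While $K_t$ is constant, it has the following rates, for $x,y\in K_t$:
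\[
x\to y:\ \sigma_t(y|x),\qquad
x\to\cem:\ \sum_{z\notin K_t}\sigma_t(z|x),\qquad
\cem\to y:\ \frac1{m_t(\cem)}\sum_{z\notin K_t}J_t(y,z)^+ .
\]
They are integrable by (L). At a time $t$ when $K_t$ changes, the chain is first sent to $\cem$ if its position is not in $K_t$. If it is then at $\cem$, it moves to $y\in K_t\setminus K_{t-}$ with probability $\pi_t(y)/\bigl(\frac1n+\pi_t(E\setminus(K_t\cap K_{t-}))\bigr)$.

These two steps turn $m_{t-}$ into $m_t$. Between changes, $m_t$ solves the forward equation of the chain: at $y\in K_t$ this is \eqref{cont}, and at $\cem$ it follows from conservation of mass. A finite linear system with integrable coefficients has unique solutions, so $X^n_t$ has law $c_nm_t$. This is (a). It follows that the expected number of jumps into or out of $x$ during $]s,t]$ is $c_n$ times the integral in (b). Finally, (c) holds because $X^n$ has the same jump mechanism as $Y$ until it leaves $K$.\EndProof

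\Proof[ of Lemma \ref{lem:limit}]
By Lemma~\ref{lem:approx}(a), the law of $X^n_t$ tends to $\pi_t$ in total variation. So the finite-dimensional laws are tight, and along a subsequence they converge in total variation for all tuples of rational times. If $F$ is a finite set on which $\pi_t>0$ and $s$ is close to $t$, Lemma~\ref{lem:approx}(b) gives
\begin{equation}\label{equi}
\limsup_n\PP(X^n_s\ne X^n_t)\le\pi_t(E\setminus F)+\Bigl|\int_s^t\sum_{x\in F}\sum_y|J_r(y,x)|\,dr\Bigr| .
\end{equation}
Thus the left side tends to $0$ as $s\to t$, and the convergence extends to all tuples of real times. Kolmogorov's theorem provides an $E$-valued process $\tilde X$ with the limiting laws. It has marginals $\pi_t$, and it is continuous in probability by \eqref{equi}. It is Markov, because the identities
\[
\PP(X^n_{t_i}=x_i,\ 1\le i\le l)\prod_{i=2}^{l-1}\PP(X^n_{t_i}=x_i)=\prod_{i=1}^{l-1}\PP(X^n_{t_i}=x_i,\ X^n_{t_{i+1}}=x_{i+1}),
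\]
valid for $t_1<\dots<t_l$, pass to the limit.

The bound of Lemma~\ref{lem:approx}(b) passes to the limit as well. Hence the variation of $1_{\{\tilde X_q=x\}}$ over the rational $q$ in a compact subinterval of $G_x$ has finite expectation. Almost surely, all these variations are finite. Put $X_t=x$ if $t\in G_x$ and $\tilde X_q=x$ for all rational $q>t$ close enough to $t$. Put $X_t=\cem$ if there is no such $x$. Then (ii) holds. By continuity in probability, $X_t=\tilde X_t$ almost surely for each $t$. For cylinder sets, \eqref{dom} follows from Lemma~\ref{lem:approx}(c) and \eqref{exhaust}, and it extends by the monotone class theorem.\EndProof

\section{Non-explosion}

Assume (L) and fix $a<b$. Put $\rho_t(x)=\PP_a(Y_t=x)$. By \eqref{dom}, $\rho_t\le\pi_t$. So we can write $\rho_t=u_t\pi_t$ with $0\le u\le1$ and $u=0$ at nodes. We abbreviate
\[
\En_t(f)=\En_{|J_t|}(f)=\sum_{x,y}J_t(y,x)^+\bigl(f(y)-f(x)\bigr)^2,
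\]
and write $\pi_t(f)$ and $\rho_t(f)$ for integrals. Theorem~\ref{thm:crit} rests on three lemmas, whose proofs close this section.

\begin{lemma}\label{lem:dynkin}
For every cutoff $f$ and $t\in[a,b]$,
\[
\rho_t(f_t)-\pi_a(f_a)=\int_a^t\sum_xu_r(x)\,\A f_r(x)\,dr .
\]
\end{lemma}

\begin{lemma}\label{lem:opt}
For every window $K$ and $\varepsilon>0$ there is a cutoff $f$, vanishing outside a finite set of configurations, with $\Phi(f)\le\PP_a(\tau_K\le b)+\varepsilon$.
\end{lemma}

\begin{lemma}\label{lem:energy}
$\int_a^b\En_t(u_t)\,dt\le1$.
\end{lemma}

\Proof[ of Theorem \ref{thm:crit}]
(a) Since $0\le u\le1$, Lemma~\ref{lem:dynkin} gives
\begin{equation}\label{lower}
\PP_a(\zeta>t)\ge\rho_t(f_t)\ge1-\Phi(f),\qquad a\le t\le b .
\end{equation}
So $\PP_a(\zeta\le b)\le\inf\Phi$. The reverse inequality follows from Lemma~\ref{lem:opt} and \eqref{exhaust}.

(b) Now $\rho_t=\pi_t$ on $[a,b]$. Lemma~\ref{lem:opt} yields cutoffs $f^n$, each supported on finitely many configurations, with $\Phi(f^n)\to0$. By \eqref{lower}, $f^n_t(x)\to1$ whenever $\pi_t(x)>0$. The square of a cutoff $f$ is a cutoff, and
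\[
\sum_x\A(f^2)_t(x)=2\sum_xf_t(x)\,\A f_t(x)+\En_t(f_t).
\]
Lemma~\ref{lem:dynkin}, applied to $f^2$, therefore gives
\[
\int_a^b\En_t(f_t)\,dt\le1-\pi_a(f_a^2)+2\int_a^b\sum_x[\A f_t(x)]^-dt\le2\Phi(f).
\]
Along a subsequence, $\En_t(f^n_t)\to0$ for almost every $t$. Configurations with $\pi_t(x)=0$ are isolated in the network $|J_t|$, so we can modify $f^n_t$ there to tend to $1$ without changing the energy.

(c) Let $f^n$ be as in the definition of recurrence, so that $\int_a^b\En_t(f^n)\,dt\to0$. By Lemma~\ref{lem:current}, each $f^n$ is a time-independent cutoff. For a bounded function $g$ write $P(g)=\sum_xg(x)P(x)$. Using $J^+=\frac12|J|+\frac12J$ and symmetrizing the first part, we obtain for $f=f^n$, with the index $t$ suppressed,
\begin{align*}
\sum_xu(x)\A f(x)={}&-\tfrac14\sum_{x,y}|J(y,x)|\,\bigl(u(y)-u(x)\bigr)\bigl(f(y)-f(x)\bigr)\\
&+\tfrac12\Im\bigl(\ip{P(f)\Psi}{HP(u)\Psi}-\ip{\Psi}{HP(uf)\Psi}\bigr).
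\end{align*}
By Lemma~\ref{lem:energy}, the time integral of the first term has modulus at most $\frac12(\int_a^b\En_t(f^n)\,dt)^{1/2}$, which tends to $0$. The second term is bounded by $\|H\|$. It tends to $0$ for each $t$, because $P(f^n)\to I$ and $P(uf^n)\to P(u)$ strongly. Lemma~\ref{lem:dynkin} now gives $\rho_b(E)=\pi_a(E)=1$.\EndProof

\Proof[ of Theorem \ref{thm:lattice}]
Condition (L) holds by Theorem~\ref{thm:exist}. Let $p_n=\pi_t(N=n)$. Since $H_{yx}=P(y)H_{yx}P(x)$, we have $|J_t(y,x)|\le M(y,x)\sqrt{\pi_t(y)\pi_t(x)}$, and so
\begin{equation}\label{block}
\sum_{N(y)=m,\ N(x)=n}|J_t(y,x)|\le\|M_{mn}\|\sqrt{p_mp_n}\,.
\end{equation}
Put $v(n)=\sum_{j\le n}1/w(j)$ and $f(x)=(1-v(N(x))/R)^+$ for $R>0$. As $v(n)\to\infty$, $N$ is bounded on the support of $f$. Hence $f$ is a cutoff by \eqref{block}. For $|m-n|\le k$ we have $|v(m)-v(n)|\le k/w(m\wedge n)$. Therefore
\[
\sum_x|\A f_t(x)|\le\frac kR\sum_{0<|m-n|\le k}\sqrt{p_mp_n}\le\frac{2k^2}R\,.
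\]
So $\Phi(f)\to0$ as $R\to\infty$, and Theorems~\ref{thm:crit}(a) and~\ref{thm:exist} apply.\EndProof

\Proof[ of Lemma \ref{lem:dynkin}]
Given the first $n-1$ jumps, $(T_n,Z_n)$ has density $\sigma_r(y|Z_{n-1})$ times the conditional probability of $T_n>r$, for $r>T_{n-1}$. Summing over $n$, as in \cite[Lemma 5]{GT}, we get for measurable $g\ge0$
\begin{equation}\label{jump}
\EE_a\sum_{n\ge1:\,T_n\le t}g(T_n,Z_{n-1},Z_n)=\int_a^t\sum_{x,y}u_r(x)J_r(y,x)^+g(r,x,y)\,dr .
\end{equation}
Put $F_r=f_r(Y_r)$ with $f_r(\cem)=0$. Then
\[
F_{t\wedge T_n}-F_a=\int_a^{t\wedge T_n}\dot f_r(Y_r)\,dr+\sum_{1\le i\le n:\,T_i\le t}\bigl(f_{T_i}(Z_i)-f_{T_i}(Z_{i-1})\bigr).
\]
By \eqref{jump} and \eqref{cutoff}, the number of jumps up to time $t$ that start or end at a point where $f>0$ has finite expectation. In particular, on $\{\zeta\le t\}$ we have $F_{T_n}=0$ for all large $n$, so $F_{t\wedge T_n}\to F_t$ almost surely. Also, $\int_a^{t\wedge\zeta}|\dot f_r(Y_r)|\,dr$ has finite expectation by \eqref{cutoff}. Take expectations, let $n\to\infty$ by dominated convergence, and apply \eqref{jump}.\EndProof

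\Proof[ of Lemma \ref{lem:opt}]
For $t\in[a,b]$, let $h_t(x)$ be the probability that the minimal process started at $(t,x)$ stays in $K$ throughout $[t,b]$. Then $h=0$ off $K$, and $\pi_a(h_a)=\PP_a(\tau_K>b)$. If $t$ lies in a maximal interval $[\alpha,\beta[$ on which $x\in K_t$, conditioning on the first jump gives
\[
h_t(x)=1_{\{\beta>b\}}\,\e^{-\int_t^b\gamma_x}+\int_t^{\beta\wedge b}\e^{-\int_t^r\gamma_x}\sum_y\sigma_r(y|x)h_r(y)\,dr .
\]
So $h(x)$ is absolutely continuous on this interval, with $\A h_t(x)=0$ almost everywhere, and it tends to $0$ at $\beta$ if $\beta\le b$. The only discontinuities of $h$ are thus upward jumps at finitely many points $(\alpha,x)$ with $a<\alpha\le b$.

Obtain $f$ from $h$ by replacing each such jump by a linear ramp from $0$ to $h_\alpha(x)$ on $[\alpha-\delta,\alpha]$. For small $\delta$ this is a cutoff with compact support in $G$, and $f\ge h$, $f_a=h_a$. On $K$ we have $f=h$, so $\A f\ge\A h=0$. On the ramps, $\A f_t(x)\ge-\pi_t(x)\gamma_x(t)$. Elsewhere $f=0$, so $\A f\ge0$ almost everywhere. By (L), the contribution of the ramps to $\Phi(f)$ tends to $0$ with $\delta$.\EndProof

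\Proof[ of Lemma \ref{lem:energy}]
For a window $K$, put $\rho^K_t(x)=\PP_a(Y_t=x,\tau_K>t)$. Let $v=\rho^K/\pi$ on $K$ and $v=0$ elsewhere. While $K_t$ is constant, the forward equation for $y\in K_t$ reads
\[
\dot\rho^K_t(y)=\sum_xJ_t(y,x)^+v_t(x)-v_t(y)\sum_xJ_t(x,y)^+ .
\]
Together with \eqref{cont}, this gives
\[
\frac d{dt}\,\pi_t(v_t^2)=\sum_y\bigl(2v_t(y)\dot\rho^K_t(y)-v_t(y)^2\dot\pi_t(y)\bigr)=-\En_t(v_t).
\]
When $K_t$ changes, $\pi_t(v_t^2)$ can only decrease, since new states enter with $v=0$. Hence $\int_a^b\En_t(v_t)\,dt\le\pi_a(v_a^2)\le1$. Along the windows $K^n$ we have $v\uparrow u$ by \eqref{exhaust}, and Fatou's lemma finishes the proof.\EndProof

\section{Explosion}

By Theorem~\ref{thm:crit}(b), we obtain explosion once the networks $|J_t|$ fail to be recurrent for a set of times of positive measure. Both parts of Theorem~\ref{thm:expl} use the following test.

\begin{lemma}\label{lem:trans}
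Let $c$ be a network, and let $\nu_1,\nu_2,\dots$ be probability measures on disjoint subsets $E_1,E_2,\dots$ of $E$. Let $\beta_n$ be the $\nu_{n-1}\otimes\nu_n$-measure of the set of pairs $(x,y)$ with $c(x,y)<4^n\nu_{n-1}(x)\nu_n(y)$. If $\sum_n\beta_n<\infty$, then $c$ is not recurrent.
\end{lemma}

\Proof
Let $f:E\to[0,1]$ have finite support. Separating the exceptional pairs and using the Cauchy--Schwarz inequality on the others, we get
\[
|\nu_n(f)-\nu_{n-1}(f)|\le\beta_n+2^{-n}\En_c(f)^{1/2}.
\]
Choose $m$ with $\sum_{n>m}\beta_n\le\frac12$. Since $\nu_n(f)=0$ for large $n$, we have $\nu_m(f)\le\frac12+\En_c(f)^{1/2}$. This is incompatible with recurrence.\EndProof

\Proof[ of Theorem \ref{thm:expl}(a)]
Let $E$ be the disjoint union of finite levels $E_0,E_1,\dots$, defined as follows. The set $E_0$ is a single point. For $n\geq1$, put $q_n=2^n$, and let $E_n$ be the set of \emph{all} maps $y$ from $E_{<n}=E_0\cup\dots\cup E_{n-1}$ to the $q_n$-th roots of unity. Put $d_n=|E_n|$, so that $d_n\ge2^{d_{n-1}}$. Let $\nu_n$ be the uniform distribution on $E_n$. Under $\nu_n$ the values $y(x)$ are independent and uniform. Enumerate $E$ level by level, and let $A_n\subseteq E_{<n}$ consist of the first $n$ points. Define
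\[
\kappa_n=2^{-n^2},\qquad\varepsilon_n=2^{3n^2}d_{n-1}^{-1/2},\qquad h_n(x)=\varepsilon_n+\kappa_n1_{A_n}(x),
\]
and
\[
H=\sum_{n\ge1}(W_n+W_n^*),\qquad W_n(y,x)=d_n^{-1/2}\,h_n(x)\,y(x)\quad(y\in E_n,\ x\in E_{<n}),
\]
all other entries of $W_n$ being zero. The columns of $W_n$ are orthogonal, so its nonzero singular values are the numbers $h_n(x)$. Its $S_p$ norm is therefore at most $n\kappa_n+2^{3n^2}n\,d_{n-1}^{1/p-1/2}$. This is summable for $p>2$, so $H\in S_p$. For large $n$ we have $\varepsilon_n\le\kappa_n$, and hence
\begin{equation}\label{tail}
\sum_{m>n}\|W_m\|\le2\cdot4^{-n}\kappa_n .
\end{equation}

Fix $\Psi_0$ and $a<b$, and choose $x_0$ with $\Psi_a(x_0)\ne0$. By continuity there are $c_0>0$ and an interval $I\subseteq[a,b]$, of length in $]0,1]$, such that $|\int_s^t\Psi_r(x_0)\,dr|\ge c_0|t-s|$ for $s,t\in I$. In what follows $n$ is large, so that in particular $x_0\in A_n$, and $C$ denotes constants independent of $n,s,t$.

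\emph{Step 1: most amplitudes are not too small.} Put $\eta_n=2^{-n}\kappa_n$. Call $y\in E_n$ \emph{weak} at time $t$ if $d_n^{1/2}|\Psi_t(y)|<\eta_n$, and let $p_n(t)$ be the fraction of weak points in $E_n$. For $s\neq t$ in $I$, put $\Theta=\int_s^t\Psi_r\,dr$. The Schr\"odinger equation gives $2\I(\Psi_t-\Psi_s)=H\Theta$. For $y\in E_n$ this reads
\[
2\I\,d_n^{1/2}\bigl(\Psi_t(y)-\Psi_s(y)\bigr)=S(y)+R(y),\qquad S(y)=\sum_{x\in E_{<n}}h_n(x)\Theta(x)\,y(x),
\]
where $R=d_n^{1/2}\sum_{m>n}W_m^*\Theta$. By \eqref{tail} and Chebyshev's inequality, $\nu_n(|R|>\eta_n)\le4\cdot4^{-n}$.

Given all $y(x)$ with $x\ne x_0$, the sum $S(y)$ is uniform on $q_n$ equally spaced points of a circle of radius $\varrho\ge c_0\kappa_n|t-s|$. A disc of radius $r$ contains at most $1+q_nr/\varrho$ of these points. If $y$ is weak at both $s$ and $t$, then $|R(y)|>\eta_n$ or $|S(y)|\le5\eta_n$. Thus
\[
\nu_n(y\text{ is weak at $s$ and at $t$})\le\min\Bigl(1,\frac{C2^{-n}}{|t-s|}\Bigr)\le\frac{C2^{-n/2}}{|t-s|^{1/2}}\,.
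\]
Let $\ell(y)$ be the Lebesgue measure of the set of times in $I$ at which $y$ is weak. Integrating over $s$ and $t$ gives $\nu_n(\ell^2)\le C2^{-n/2}$. Hence $\int_Ip_n(t)\,dt=\nu_n(\ell)\le C2^{-n/4}$. So $\sum_np_n(t)<\infty$ for almost every $t\in I$. Fix such a $t$.

\emph{Step 2: most phases are not aligned.} Write $\alpha(x)=\arg\Psi_t(x)$ and $q=q_n$. For $x\in E_{n-1}$ and $y\in E_n$,
\begin{equation}\label{Jexample}
|J_t(y,x)|=d_n^{-1/2}h_n(x)\,|\Psi_t(x)|\,|\Psi_t(y)|\,\bigl|\sin\bigl(\alpha(x)+\arg y(x)-\alpha(y)\bigr)\bigr| .
\end{equation}
Call the pair \emph{aligned} if the last factor is less than $1/q$. For $0\le j<q$, let $F_j(y)$ be the fraction of $x\in E_{n-1}$ with $|\sin(\alpha(x)+\arg y(x)-2\pi j/q)|<5/q$. Rounding $\alpha(y)$ to a multiple of $2\pi/q$, we see that the fraction of $x$ aligned with $y$ is at most $\max_jF_j(y)$. Under $\nu_n$, each $F_j$ is an average of $d_{n-1}$ independent indicators, each of mean at most $6/q$. So its variance is at most $1/d_{n-1}$, and the fraction of aligned pairs is at most
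\[
\nu_n\bigl(\max_jF_j\bigr)\le6/q+(q/d_{n-1})^{1/2}\le7/q .
\]

\emph{Step 3: conclusion.} If neither $x$ nor $y$ is weak and the pair is not aligned, then \eqref{Jexample} gives
\[
|J_t(y,x)|\ge\frac{2^{3n^2}\eta_{n-1}\eta_n}{q_n\,d_{n-1}d_n}\ge\frac{2^{n^2-3n}}{d_{n-1}d_n}\ge4^n\nu_{n-1}(x)\nu_n(y).
\]
So Lemma~\ref{lem:trans} applies with $\beta_n\le p_{n-1}(t)+p_n(t)+7\cdot2^{-n}$ for large $n$. The network $|J_t|$ is thus non-recurrent for almost every $t\in I$, and Theorem~\ref{thm:crit}(b) gives $\PP_a(\zeta\le b)>0$.\EndProof

\Proof[ of Theorem \ref{thm:expl}(b)]
Choose an orthonormal basis $(e_i)$ such that each $e_i$ lies in the spectral subspace of $H$ for some interval $[l,l+1[\,$, $l\in\Z$. Let $s(m)^2$ be the sum of the squares of the singular values of $(\ip{e_i}{He_{i'}})_{i,i'\le m}$, omitting the largest one. Then $s(m)\to\infty$. For bounded $H$ this holds because $H$ is not Hilbert--Schmidt. For unbounded $H$, the matrix of $H$ has arbitrarily large diagonal principal submatrices with diagonal entries of modulus at least $1$, which also suffices. Choose $m_1<m_2<\cdots$ with $s(m_n)\ge2^{6n}$. Let $\Pi_n$ be the projection onto the span of $e_1,\dots,e_{m_n}$, and $\mu_n$ the standard complex Gaussian measure on this span.

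Let $E_n$ be a partition of this span into cubes of side $\delta_n$, to be fixed below. For a cube $x\in E_n$ put
\[
\nu_n(x)=\mu_n(x),\qquad P(x)=2^{-n}\int_x|v\rangle\langle v|\,\mu_n(dv).
\]
These operators add up to $\sum_{n\ge1}2^{-n}\Pi_n$. The difference between $I$ and this sum is positive and diagonal in the basis $(e_i)$. We add its rank-one diagonal parts as further configurations and obtain a POVM. All its members have range in $D(H)$, so (A1) and (L) hold for every $\Psi_0\in D(H)$.

For a unit vector $\Psi$ and independent $v\sim\mu_{n-1}$, $v'\sim\mu_n$, put
\[
j=\Im\bigl(\ip{\Psi}{v'}\ip{v'}{Hv}\ip{v}{\Psi}\bigr).
\]
Let $\bar\jmath$ be the conditional expectation of $j$ given the cubes $x\ni v$ and $y\ni v'$. The current of $\Psi$ is then
\begin{equation}\label{Jgauss}
J(y,x)=2^{1-2n}\,\bar\jmath\;\nu_{n-1}(x)\nu_n(y).
\end{equation}
For fixed $n$, $j$ is a polynomial of degree four whose coefficients are bounded uniformly in $\Psi$. So $\EE|j-\bar\jmath|\le C_n(\delta_{n-1}+\delta_n)$. We fix the $\delta_n$ so small that $\PP(|j-\bar\jmath|>1)\le2^{-n}$ for all $n\geq2$ and all $\Psi$.

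Now fix $\Psi$, and take $n$ so large that $\|\Pi_{n-1}\Psi\|\ge\frac12$. Let $\Pi'$ be the projection onto the orthogonal complement of $\Pi_n\Psi$ in the range of $\Pi_n$, and put $T=\Pi'H\Pi_{n-1}$. The operator $\Pi_{n-1}T$ differs from $\Pi_{n-1}H\Pi_{n-1}$ by rank at most one, so $\|T\|_{\HS}\ge s(m_{n-1})\ge2^{6n-6}$.

Write $\xi=\ip{v}{\Psi}$ and $\xi'=\ip{\Psi}{v'}$. Given $v$ and $\xi'$, the variable $j$ is a real Gaussian with variance $\frac12|\xi\xi'|^2\|Tv\|^2$. Using $\min(1,z)\le z^{1/2}$ and the Cauchy--Schwarz inequality, we get
\[
\PP(|j|\le\lambda)\le\EE\min\Bigl(1,\frac{2\lambda}{|\xi\xi'|\,\|Tv\|}\Bigr)\le\bigl(2\lambda\;\EE|\xi\xi'|^{-1}\;\EE\|Tv\|^{-1}\bigr)^{1/2}.
\]
A standard complex Gaussian $g$ satisfies $\EE|g|^{-1}=\sqrt\pi$. Since $\xi$ and $\xi'$ are independent with variances at least $\frac14$, we have $\EE|\xi\xi'|^{-1}\le4\pi$. The ratio $\|Tv\|^2/\|T\|_{\HS}^2$ is a convex combination of variables $|g_i|^2$ with $g_i$ standard. So $\EE\|Tv\|^{-1}\le\sqrt\pi/\|T\|_{\HS}$ by the convexity of $z^{-1/2}$.

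Taking $\lambda=2^{4n}$, we find that $|\bar\jmath|\ge2^{4n-1}$ except with probability $C2^{-n}$. By \eqref{Jgauss} and Lemma~\ref{lem:trans}, the network $|J|$ is not recurrent. This applies to $\Psi=\Psi_t$ for every $t$, and Theorem~\ref{thm:crit}(b) completes the proof.\EndProof

\section{Proof of Proposition \ref{prop}}

(a) Let $\Hil=L^2(\R)\oplus\Hil'\oplus\C^3$, where $\Hil'$ has an orthonormal basis $e_k,e_k'$ ($k\ge1$) and $\C^3$ has the standard basis $(\delta_j)_{j\in\Z/3\Z}$. Choose real smooth functions $a_k$ with disjoint supports in $]0,1[$ such that $f_k=a_k-a_k''$ has norm one, and put $\lambda_k=\|a_k\|^{-2}$. Let $H$ act as $-2\I\,d/ds$ on $L^2(\R)$, as $\lambda_k$ on $e_k$, as $-\lambda_k$ on $e_k'$, and as $0$ on $\C^3$. With a normalizing constant $c>0$,
\[
\Psi_t=c\,\bigl(\e^{-|s-t|}\oplus0\oplus(1,1,1)\bigr)
\]
is a solution in $D(H)$, and $\ip{f_k}{\Psi_t}=2c\,a_k(t)$. Put $\omega=\e^{2\pi\I/3}$ and $v_{kj}=(f_k+\omega^je_k+\omega^{-j}e_k')/\sqrt3$; these vectors are orthonormal. Let $P(j)$ be the projection onto the closed span of $\delta_j$ and all $v_{kj}$, $k\geq1$. The fourth projection is the complement of these three.

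For each $t$, at most one $a_k(t)$ is nonzero, so (A1) holds. Since $\ip{v_{kj}}{Hv_{k,j+1}}=\I\lambda_k/\sqrt3$, we have
\[
J_t(j,j+1)=\frac{4c^2}{3\sqrt3}\sum_k\lambda_ka_k(t)^2,
\]
which is not integrable on $[0,1]$. As $\pi_t(j+1)\ge c^2$ for all $t$, condition (L) fails.

\medskip
(b) Take a system as in Theorem~\ref{thm:expl}(a) and double it. Thus we use $H\oplus H$, the configuration space $E\times\{1,2\}$, and the state $(\Psi_0\oplus\Psi_0)/\sqrt2$. One Bell process is obtained by attaching an independent, uniformly distributed and constant label to a Bell process of the original system.

A second one comes from Section~\ref{sec:constr}, using windows that are symmetric in the label. Whenever $X^n$ returns from $\cem$, its label is uniform and independent of the past. By \eqref{exhaust}, the labels of the limit process at times $a<b$ differ with probability $\frac12\PP_a(\zeta\le b)>0$. So the two processes have different laws.

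\medskip
(c) Let $E=\Z$, $N(x)=|x|$, and let $P$ be the coordinate PVM on $\ell^2(\Z)$. The function $\psi(x)=w((|x|-1)^+)^{-1/2}$ is square summable. Consider the Hermitian matrix whose only nonzero entries are
\[
H(x+1,x)=-H(x,x+1)=\frac{\I}{2\psi(x)\psi(x+1)}\,.
\]
It annihilates $\psi$, so it defines a symmetric operator on the span of $\psi$ and the finitely supported vectors. This operator commutes with the conjugation $\phi(x)\mapsto\overline{\phi(-x)}$, and so it has a self-adjoint extension $H$ by von Neumann's theorem. All hypotheses of Theorem~\ref{thm:lattice} hold with $k=1$, except for the divergence of $\sum1/w(n)$.

For the stationary state $\Psi_0=\psi/\|\psi\|$, the only nonzero rates are $\sigma(x+1|x)=1/(2\psi(x)^2)$. The expected sum of all holding times is at most $2\|\psi\|^2$, so the process explodes almost surely.\EndProof

\end{document}
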